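\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amsthm, amssymb, a4wide, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\cf{\mathcal{F}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\one{\mathbf{1}}

\DeclareMathOperator{\ov}{ov}

\title{Gaps in the weights of polynomials force optimal sampling lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $d$ be a positive integer. We prove that the joint distribution of any $N$ polynomials of degree at most $d$ over $\F_2$, in any number of uniformly random variables, is at total variation distance at least $1-e^{-c(d)N}$ from that of $N$ independent bits with mean $1/3$. This is optimal up to the constant $c(d)>0$. The result extends to every finite field of characteristic $p$ and to every mean outside $\Z[1/p]$.

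Over $\F_2$ it follows from a direct product theorem: if a class of Boolean functions is closed under affine substitutions, and the mean of each of its members differs from $\gamma$ by at least $\delta$, then any $N$ members are jointly at distance at least $1-\exp(-\delta^4N/5)$ from independent bits with mean $\gamma$. We also prove a version for polynomials over $\F_p$ evaluated on $\{0,1\}^m$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

In what follows $N$ is the number of outputs of a sampler and $m$ is the number of its input variables. No relation between them is assumed, and none of our constants depends on either.

A line of research developed by Viola \cite{Viola distributions} asks which distributions can be generated by applying simple functions to a uniformly random seed. The strongest lower bounds in this area say that the total variation distance to the target is close to $1$, so it is convenient to work with the complementary quantity.

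\begin{definition}
Let $\Omega$ and $Y$ be non-empty finite sets, let $f:\Omega\to Y$, and let $\mu$ be a probability distribution on $Y$. The \emph{overlap} of $f$ with $\mu$ is
\[\ov(f,\mu)=\sum_{y\in Y}\min\big(\P_{x\in\Omega}(f(x)=y),\,\mu(y)\big).\]
Thus $1-\ov(f,\mu)$ is the total variation distance between $\mu$ and the law of $f(x)$ for uniform $x\in\Omega$.

For $\gamma\in(0,1)$ we write $\mu_\gamma^N$ for the law of $N$ independent bits with mean $\gamma$.
\end{definition}

The basic test case is $\mu_{1/3}^N$. No function of finitely many fair bits has mean exactly $1/3$, so each output makes a small error, and the problem is to show that these errors accumulate even though the outputs share their seed. When each output reads at most $d$ bits, Kane, Ostuni and Wu \cite{KOW} proved that the overlap is at most $\exp(-2^{-O(d^2)}N)$. Samplers made of decision trees were studied by Viola \cite{Viola distributions}, \cite{Viola separator}.

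A polynomial of low degree may involve every bit of the seed, and much less has been known about samplers made of polynomials. Byramji, Kane, Morris and Ostuni \cite{BKMO} used extractors to construct an explicit distribution that has overlap $o(1)$ with all of them. For independent biased bits, Khodabandeh and Shinkar obtained the following result.

\begin{theorem}[\cite{KS}]\label{KS theorem}
Let $d\ge1$ be fixed. If the coordinates of $f:\F_2^m\to\F_2^N$ are polynomials of degree at most $d$, then $\ov(f,\mu_{1/3}^N)=o(1)$ as $N\to\infty$.
\end{theorem}

Their bound is $\exp(-\Omega(N))$ for $d=1$, but it is $\exp(-\Omega(\log N/\log\log N))$ for $d=2$ and $\exp(-\Omega(\sqrt{\log\log N}))$ for $d=3$. These are the best earlier rates known to us. In the other direction, the zero map has overlap $(2/3)^N$. This leaves the question of whether the decay is exponential in every degree. Our main theorem answers it, over every finite field.

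\begin{theorem}\label{main}
Let $q$ be a power of a prime $p$, let $d\ge1$ be an integer, and let $\gamma\in(0,1)\setminus\Z[1/p]$. There exists $c=c(q,d,\gamma)>0$ with the following property. If $P_1,\dots,P_N:\F_q^m\to\F_q$ are polynomials of degree at most $d$, and $f=(f_1,\dots,f_N)$ is given by $f_i(x)=\one[P_i(x)\ne0]$, then
\[\ov(f,\mu_\gamma^N)\le e^{-cN}.\]
\end{theorem}

The condition on $\gamma$ cannot be relaxed. If $\gamma=a/q^k$, then $\gamma$ is the density of a subset of $\F_q^k$. The indicator of that subset is a polynomial of degree at most $k(q-1)$, and $N$ copies of it on disjoint variables sample $\mu_\gamma^N$ exactly.

The only structural fact about polynomials that enters the proof concerns a single polynomial. It is due to Lovett, and rests on the relation between bias and rank found by Green and Tao \cite{GT} and by Kaufman and Lovett \cite{KL}.

\begin{theorem}[Lovett \cite{Lovett}]\label{holes}
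Let $q$ be a power of a prime $p$, let $d\ge1$, and let $\gamma\in(0,1)\setminus\Z[1/p]$. There exists $\delta(q,d,\gamma)>0$ such that every polynomial $P:\F_q^m\to\F_q$ of degree at most $d$ satisfies
\[|\P_{x\in\F_q^m}(P(x)\ne0)-\gamma|\ge\delta(q,d,\gamma).\]
\end{theorem}

Our contribution is the passage from one output to $N$ outputs. Over $\F_2$ it can be made with explicit constants, and for far more general classes of functions.

\begin{definition}
Let $\cf$ be a non-empty collection of functions $\F_2^m\to\{0,1\}$, where $m$ may vary. The \emph{gap} of $\cf$ at $\gamma$ is
\[\delta(\cf,\gamma)=\inf_{g\in\cf}|\E g-\gamma|.\]
We call $\cf$ \emph{affine-closed} if $g\circ A\in\cf$ whenever $g\in\cf$ and $A:\F_2^L\to\F_2^m$ is an affine map into the domain of $g$. We call it \emph{projection-closed} if this holds for those $A$ each of whose coordinates is a constant, a variable or the negation of a variable.
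\end{definition}

\begin{theorem}\label{affine}
Let $\cf$ be affine-closed, let $\gamma\in(0,1)$, and let $\delta=\delta(\cf,\gamma)$. If all coordinates of $f:\F_2^m\to\{0,1\}^N$ belong to $\cf$, then
\[\ov(f,\mu_\gamma^N)\le\exp(-\delta^4N/5).\]
\end{theorem}

Theorem \ref{affine} is a direct product theorem for sampling. One for a different model, read-once branching programs, was proved by Chattopadhyay, Goodman and Zuckerman \cite{CGZ}. The next example shows that a polynomial dependence on $\delta$ is the correct one.

\begin{example}\label{independent copies}
Let $g\in\cf$ have mean $\gamma'$, and let $f$ consist of $N$ copies of $g$ on disjoint sets of variables. Put
\[B=\sqrt{\gamma\gamma'}+\sqrt{(1-\gamma)(1-\gamma')}\ge1-\frac{(\gamma-\gamma')^2}{2\gamma(1-\gamma)}.\]
The standard comparison between Hellinger and total variation distances gives
\[\ov(f,\mu_\gamma^N)\ge1-\sqrt{1-B^{2N}}\ge B^{2N}/2.\]
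Hence the supremum of the overlaps in Theorem \ref{affine} equals $1$ if $\delta=0$, and is always at least $\frac12\exp(-O_\gamma(\delta^2N))$.
\end{example}

There are two notable cases where the gap can be written down, so that Theorem \ref{holes} is not needed and $d$ may grow with $N$.

\begin{corollary}\label{explicit}
Let $d\ge1$ and let $f:\F_2^m\to\{0,1\}^N$.
\begin{enumerate}[(i)]
\item If each $f_i$ is a polynomial of degree at most $d$ and $\gamma=2^{-(d+1)}$, then
\[\ov(f,\mu_\gamma^N)\le\exp\big(-N/(80\cdot16^d)\big).\]
\item If each $f_i$ is computed by a decision tree of depth at most $d$, which may query arbitrary parities of the seed, then
\[\ov(f,\mu_{1/3}^N)\le\exp\big(-N/(405\cdot16^d)\big).\]
\end{enumerate}
\end{corollary}

\begin{proof}
Both classes are affine-closed. By the minimum distance of the Reed--Muller code, a polynomial of degree at most $d$ has mean $0$ or at least $2^{-d}$, so the gap in (i) is at least $2^{-(d+1)}$. The seeds reaching a given leaf of a tree in (ii) form an empty set or an affine subspace of codimension at most $d$. The mean of the tree is therefore a multiple of $2^{-d}$, and the gap is at least $2^{-d}/3$.
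\end{proof}

The target in (i) is sampled exactly by monomials of degree $d+1$. So (i) separates each degree from the next, with overlap $\exp(-N^{\Omega(1)})$ for all $d\le(\frac14-\epsilon)\log_2N$, where $\epsilon>0$ is fixed. Item (ii) covers in particular outputs that read $d$ bits, for which it replaces the factor $2^{-O(d^2)}$ of \cite{KOW} by $2^{-O(d)}$.

The exponential rate also lets Theorem \ref{main} pass to other targets and to data structures. For the latter we use the connection with sampling observed in \cite{Viola distributions}.

\begin{corollary}\label{consequences}
Let $q$ be a power of a prime $p$ and let $d\ge1$.
\begin{enumerate}[(i)]
\item Let $\pi$ be a distribution on $\F_q^k$ whose masses do not all lie in $\Z[1/p]$. Every polynomial map $\F_q^m\to(\F_q^k)^N$ of degree at most $d$ has overlap $\exp(-\Omega_{q,d,\pi}(N))$ with $\pi^{\otimes N}$.
\item If $3$ divides $N$, then every polynomial map $\F_2^m\to\F_2^N$ of degree at most $d$ has overlap at most $(N+1)\exp(-\Omega_d(N))$ with the uniform distribution on strings of weight $N/3$.
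\item Suppose that the strings $t\in\{0,1,2\}^N$ are encoded injectively by $m$ bits, and that each predicate $\one[t_i=0]$ is given by a polynomial of degree at most $d$ over $\F_2$ in these bits. Then $m\ge N\log_23+\Omega_d(N)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), choose $z$ with $\pi(z)\notin\Z[1/p]$ and replace each output symbol by the indicator that it equals $z$. The new outputs have degree at most $k(q-1)d$, and applying the same map to two distributions cannot decrease their overlap.

For (ii), the weight $N/3$ is a most likely weight under $\mu_{1/3}^N$, so the target is pointwise at most $(N+1)\mu_{1/3}^N$.

For (iii), let $f$ be the tuple of decoding polynomials. Exactly $3^N\mu_{1/3}^N(y)$ strings $t$ have pattern of zeros $y$, so $\P(f=y)\ge2^{-m}3^N\mu_{1/3}^N(y)$. As $3^N\le2^m$, it follows that $2^{-m}3^N\le\ov(f,\mu_{1/3}^N)\le e^{-cN}$.
\end{proof}

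For decoders that make boundedly many bit probes, the conclusion of (iii) is a theorem of Viola \cite{Viola bit probe}.

Finally, we consider polynomials over $\F_p$ whose seed consists of fair bits. Affine substitutions over $\F_p$ do not preserve the alphabet $\{0,1\}$, and those over $\F_2$ do not preserve the degree. Projections preserve both, and they turn out to suffice.

\begin{theorem}\label{Boolean}
Let $\gamma\in(0,1)$ and let $f:\{0,1\}^m\to\{0,1\}^N$.
\begin{enumerate}
\item If the $f_i$ belong to a projection-closed class with gap at least $\delta>0$ at $\gamma$, then $\ov(f,\mu_\gamma^N)\le e^{-cN}$ for some $c=c(\delta)>0$.
\item Let $p$ be a prime, let $1\le d<p$, and suppose that $\gamma\notin\Z[1/(2p)]$. If $f_i=\one[P_i\ne0]$ for polynomials $P_i$ over $\F_p$ of degree at most $d$, then $\ov(f,\mu_\gamma^N)\le e^{-cN}$ for some $c=c(p,d,\gamma)>0$.
\end{enumerate}
\end{theorem}

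Let us describe the argument in the case of Theorem \ref{affine}. If the overlap is $\alpha$, then there is a weighted set of seeds of density $\alpha$ on which the output is dominated by $\mu_\gamma^N$. This set contains a random affine cube of dimension $L$ with probability at least $\alpha^{2^L}$. On \emph{every} affine cube, each output has mean at least $\delta$ away from $\gamma$. So once $2^L$ is of order $\delta^{-2}$, the mean of an output on a random half of the cube is a better forecast of its values on the other half than $\gamma$ is. However, a vertex in one half of a random cube is independent of the whole of the other half, and independent bits with mean $\gamma$ can be forecast so well only with exponentially small probability. Comparing the two estimates bounds $\alpha$. At no point do we need to understand the dependencies between the $N$ outputs.

Section \ref{criterion section} sets out this comparison in a general form. We apply it in Section \ref{affine section} to obtain Theorem \ref{affine}, in Section \ref{main section} to obtain Theorem \ref{main}, and in Section \ref{Boolean section} to obtain Theorem \ref{Boolean}. Section \ref{questions section} records what remains open.

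\section{A criterion for exponentially small overlap}\label{criterion section}

In this section we fix $\gamma\in(0,1)$, a non-empty finite set $\Omega$ with the uniform measure, and a map $f:\Omega\to\{0,1\}^N$. Define $w:\Omega\to[0,1]$ by
\[w(x)=\min\left(1,\frac{\mu_\gamma^N(f(x))}{\P_{x'\in\Omega}(f(x')=f(x))}\right).\]
For a forecast $a\in[0,1]$ and an outcome $y\in\{0,1\}$, define the \emph{score}
\[s(a,y)=2(y-\gamma)^2-2(y-a)^2=4(a-\gamma)(y-\gamma)-2(a-\gamma)^2.\]
The first expression shows that $|s|\le2$, and the second that $s$ is affine in $y$. If $g$ is a real function on a set $V$ and $T$ is a non-empty finite list of elements of $V$, we write $g[T]$ for the average of $g$ over $T$.

\begin{proposition}\label{criterion}
Let $V$ be a finite set and let $X=(X_v)_{v\in V}$ be a random family of points of $\Omega$. Let $(T,u)$ be a random pair, independent of $X$ and taking finitely many values, where $T$ is a non-empty list of elements of $V$ and $u\in V$. Put
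\[g_i(v)=f_i(X_v)\qquad\text{and}\qquad Z=\sum_{i=1}^Ns\big(g_i[T],g_i(u)\big).\]
Suppose that the following hold for some real numbers $\rho$ and $\beta$.
\begin{enumerate}[(a)]
\item $\E_X\prod_{v\in V}w(X_v)\ge(\E w)^{|V|}$.
\item For every value of $X$ we have $\E_{T,u}Z\ge\rho N$.
\item For every value of $(T,u)$ we have $\E_X\,w(X_u)e^Z\le e^{\beta N}$.
\end{enumerate}
Then
\[\ov(f,\mu_\gamma^N)\le\exp\big(-(\rho-\beta)N/|V|\big).\]
Moreover, (c) holds with $\beta=0$ if, for every value of $(T,u)$, the point $X_u$ is uniform and independent of $(X_v)_{v\in T}$.
\end{proposition}

We first record the two properties of $w$ that we need.

\begin{lemma}\label{weight}
We have $\E w=\ov(f,\mu_\gamma^N)$, and for every $\theta\in\R^N$,
\begin{equation}\label{subgaussian}
\E_x\,w(x)\exp\Big(\sum_{i=1}^N\theta_i(f_i(x)-\gamma)\Big)\le\exp\big(\|\theta\|_2^2/8\big).
\end{equation}
\end{lemma}

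\begin{proof}
For each $y$ we have $\E_x\,w(x)\one[f(x)=y]=\min(\P(f=y),\mu_\gamma^N(y))$. Summing over $y$ gives the first claim. The same identity shows that the left-hand side of \eqref{subgaussian} is at most $\prod_i\E\exp(\theta_i(Y-\gamma))$, where $Y$ is a bit with mean $\gamma$. By Hoeffding's lemma \cite{Hoeffding}, the $i$th factor is at most $\exp(\theta_i^2/8)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
By (b) and Jensen's inequality, $e^{\rho N}\le\E_{T,u}e^Z$ for every value of $X$. Since $0\le w\le1$, we also have $\prod_vw(X_v)\le w(X_u)$ for every $u$. Hence
\[e^{\rho N}\prod_{v\in V}w(X_v)\le\E_{T,u}\,w(X_u)e^Z.\]
Averaging over $X$ and using (a) and (c), we obtain $e^{\rho N}(\E w)^{|V|}\le e^{\beta N}$. By Lemma \ref{weight} this is the stated bound.

For the last assertion, fix $(T,u)$ and condition on $(X_v)_{v\in T}$. This determines the numbers $\theta_i=4(g_i[T]-\gamma)$ and leaves $X_u$ uniform. As
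\[Z=\sum_i\theta_i\big(f_i(X_u)-\gamma\big)-\|\theta\|_2^2/8,\]
the conditional expectation of $w(X_u)e^Z$ is at most $1$ by \eqref{subgaussian}.
\end{proof}

In our first two applications, condition (a) is the classical lower bound for the number of complete multipartite subhypergraphs of a dense hypergraph, which goes back to Erd\H{o}s \cite{Erdos}. For $q=2$ it is the fact that the Gowers uniformity norms \cite{Gowers} dominate the mean. We include the short proof.

\begin{lemma}\label{box}
Let $L\ge1$, let the vectors $h_{j,a}\in\F_q^m$, for $j\in[L]$ and $a\in\F_q$, be independent and uniform, and put
\begin{equation}\label{box definition}
X_v=h_{1,v_1}+\dots+h_{L,v_L}\qquad(v\in\F_q^L).
\end{equation}
Then $\E\prod_{v\in\F_q^L}w(X_v)\ge(\E w)^{q^L}$ for every $w:\F_q^m\to[0,1]$.
\end{lemma}

\begin{proof}
For $L=1$ the points $X_v$ are independent, and there is equality. Let $L\ge2$, and let $X'$ be the family formed from the vectors $h_{j,a}$ with $j<L$. The $q$ vectors $h_{L,a}$ are independent, so
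\[\E\prod_vw(X_v)=\E_{X'}\Big(\E_h\prod_{v'\in\F_q^{L-1}}w(X'_{v'}+h)\Big)^q\ge\Big(\E_h\E_{X'}\prod_{v'}w(X'_{v'}+h)\Big)^q\]
by Jensen's inequality. Now apply the inductive hypothesis to each translate $w(\cdot+h)$, which has the same mean as $w$.
\end{proof}

\section{Deduction of the explicit bound over $\F_2$}\label{affine section}

\begin{proof}[Proof of Theorem \ref{affine}]
There is nothing to prove if $\delta=0$, so suppose that $0<\delta\le1$. Let $L$ be the least integer with $2^L\ge1+3/(2\delta^2)$. Then
\[2^L<2+3/\delta^2\le5/\delta^2.\]
Take $V=\F_2^L$ and define $X$ by \eqref{box definition} with $q=2$. Condition (a) of Proposition \ref{criterion} is Lemma \ref{box}. Since
\[X_v=\sum_jh_{j,0}+\sum_jv_j(h_{j,0}+h_{j,1}),\]
the map $v\mapsto X_v$ is a uniformly random affine map $\F_2^L\to\F_2^m$.

Choose $\xi\in\F_2^L\setminus\{0\}$ and $t\in\F_2$ uniformly and independently. Let $T$ be the hyperplane $\{v:\xi\cdot v=t\}$, and let $u$ be a uniform point outside $T$. An affine basis of $T$, together with $u$, is an affine basis of $V$, and a uniformly random affine map takes independent uniform values on an affine basis. So $X_u$ is uniform and independent of $(X_v)_{v\in T}$, and (c) holds with $\beta=0$.

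It remains to check (b). Fix $X$ and $i$, write $g=g_i$, and put $\Delta=\E g-\gamma$. The class $\cf$ is affine-closed, so $g\in\cf$ and $|\Delta|\ge\delta$. Let $\widehat g(\xi)=\E_v\,g(v)(-1)^{\xi\cdot v}$ and $r=(-1)^t\widehat g(\xi)$. The average of $g-\gamma$ is $\Delta+r$ on $T$ and $\Delta-r$ outside $T$. Therefore
\[\E_u\,s\big(g[T],g(u)\big)=4(\Delta+r)(\Delta-r)-2(\Delta+r)^2=2\Delta^2-4\Delta r-6r^2.\]
The middle term disappears on averaging over $t$. By Parseval's identity, $\sum_{\xi\ne0}\widehat g(\xi)^2$ is the variance of $g$, which is at most $1/4$. Thus
\[\E_{T,u}\,s\big(g[T],g(u)\big)\ge2\delta^2-\frac{3}{2(2^L-1)}\ge\delta^2.\]
Summing over $i$ gives (b) with $\rho=\delta^2$. Proposition \ref{criterion} now yields
\[\ov(f,\mu_\gamma^N)\le\exp(-\delta^2N/2^L)\le\exp(-\delta^4N/5).\qedhere\]
\end{proof}

Together with Theorem \ref{holes}, this already proves Theorem \ref{main} for $q=2$, with $c=\delta(2,d,\gamma)^4/5$.

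\section{Deduction of the main theorem over every finite field}\label{main section}

Over a larger field, condition (a) for random affine maps would require a polynomial lower bound on the density of lines inside a dense set. We avoid this by keeping the family \eqref{box definition}. It is no longer affine, but it multiplies degrees by at most $q-1$, however large $L$ is. This independence from $L$ matters, because $L$ has to be chosen after the gap.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta=\delta(q,(q-1)d,\gamma)$ be given by Theorem \ref{holes}, and let $L=\lceil3/(2\delta^2)\rceil$. Take $V=\F_q^L$ and define $X$ by \eqref{box definition}. Condition (a) of Proposition \ref{criterion} again holds by Lemma \ref{box}.

Choose $j\in[L]$ uniformly, and independently choose a uniform ordered pair $(a,b)$ of distinct elements of $\F_q$. Let $T=\{v:v_j=a\}$, and let $u$ be uniform on $\{v:v_j=b\}$. The vector $h_{j,b}$ is a summand of $X_u$ and does not occur in any $X_v$ with $v\in T$. Hence $X_u$ is uniform and independent of these points, and (c) holds with $\beta=0$.

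To check (b), fix $X$ and $i$, and write $g=g_i$ and $\Delta=\E g-\gamma$. Every function $\F_q\to\F_q$ is a polynomial of degree at most $q-1$. Each coordinate of $v\mapsto X_v$ is a sum of functions of one variable, so $v\mapsto P_i(X_v)$ has degree at most $(q-1)d$. It follows that $|\Delta|\ge\delta$.

Put
\[D_j(a)=\E\big(g(v)\mid v_j=a\big)-\E g\qquad\text{and}\qquad\sigma_j^2=\E_a\,D_j(a)^2.\]
The functions $v\mapsto D_j(v_j)$ are the projections of $g-\E g$ onto mutually orthogonal subspaces of $L^2(V)$, so $\sum_j\sigma_j^2\le1/4$. Since $D_j$ has mean zero, the average of $D_j(a)D_j(b)$ over distinct $a,b$ is $-\sigma_j^2/(q-1)$. For fixed $j$, the expected score is therefore
\begin{align*}
\E_{a\ne b}\Big(4\big(\Delta+D_j(a)\big)\big(\Delta+D_j(b)\big)-2\big(\Delta+D_j(a)\big)^2\Big)&=2\Delta^2-\Big(2+\frac4{q-1}\Big)\sigma_j^2\\
&\ge2\delta^2-6\sigma_j^2.
\end{align*}
Its average over $j$ is at least $2\delta^2-3/(2L)\ge\delta^2$. So (b) holds with $\rho=\delta^2$, and the theorem follows with $c=\delta^2q^{-L}$.
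\end{proof}

\section{Deduction of the result for Boolean seeds}\label{Boolean section}

When only projections are allowed, the vertices of our random cube can no longer be exactly independent. We will make their correlation small in each coordinate of the seed. The following consequence of hypercontractivity then bounds the resulting loss with no dependence on $m$. Norms are taken with respect to the laws of the variables concerned.

\begin{lemma}\label{hypercontractive}
Let $0<\eta\le1$. Let $(z_1,x_1),\dots,(z_m,x_m)$ be independent pairs of finitely valued random variables, such that each $x_t$ is a uniform bit and $|\E((-1)^{x_t}\mid z_t)|\le\eta$. Then all non-negative functions $F,G$ satisfy
\[\E\,F(z)G(x)\le\|F\|_{1+\eta}\|G\|_{1+\eta}.\]
\end{lemma}

\begin{proof}
Given $z$, choose independent bits $x'_t$ with $\E((-1)^{x'_t}\mid z)=\eta^{-1}\E((-1)^{x_t}\mid z_t)$. Then $x'$ is uniform on $\{0,1\}^m$. Flipping each bit of $x'$ independently with probability $(1-\eta)/2$ produces a string that has the same joint law with $z$ as $x$ has. Writing $T_\eta$ for the corresponding noise operator, H\"older's inequality gives
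\[\E\,F(z)G(x)=\E\,F(z)(T_\eta G)(x')\le\|F\|_{1+\eta}\|T_\eta G\|_{1+1/\eta}.\]
Bonami's inequality \cite{Bonami} states that $\|T_\eta G\|_b\le\|G\|_a$ whenever $1<a\le b$ and $\eta^2\le(a-1)/(b-1)$. It applies with $a=1+\eta$ and $b=1+1/\eta$.
\end{proof}

\begin{proof}[Proof of item 1 of Theorem \ref{Boolean}]
Put
\[k=\lceil\delta^{-2}\rceil\qquad\text{and}\qquad\eta=\frac{\delta^2}{2(2+\ln(k+1))}.\]
Let $V=\F_2^L$, where $L$ will be chosen in terms of $\delta$ alone, and set $v_0=0$ for every $v\in V$. Choose $b\in\F_2^m$ and $\tau:[m]\to\{0,1,\dots,L\}$ uniformly and independently, and define
\[(X_v)_t=b_t+v_{\tau(t)}\qquad(t\in[m]).\]
Each function $g_i(v)=f_i(X_v)$ is a projection of $f_i$, so $|\E g_i-\gamma|\ge\delta$. We verify the three conditions of Proposition \ref{criterion}.

\textbf{Condition (a).} Let $B_j=\tau^{-1}(j)$, and reveal these sets in the order $B_L,\dots,B_1$. Given the sets revealed before it, $B_j$ contains each remaining coordinate independently with probability $1/(j+1)\le1/2$. Hence $\E(-1)^{\xi\cdot\one_{B_j}}\ge0$ for every $\xi\in\F_2^m$, under this conditioning. Define $w_L=w$ and $w_{j-1}(x)=w_j(x)w_j(x+\one_{B_j})$. Given $B_L,\dots,B_{j+1}$, we have
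\[\E_{B_j}\E_x\,w_{j-1}(x)=\sum_\xi\widehat{w_j}(\xi)^2\,\E_{B_j}(-1)^{\xi\cdot\one_{B_j}}\ge\big(\E_x\,w_j(x)\big)^2.\]
Iterating with Jensen's inequality, and noting that $w_0(b)=\prod_vw(X_v)$, we obtain (a).

\textbf{Condition (b).} First let $v^1,\dots,v^k,u$ be independent uniform elements of $V$, and let $T=(v^1,\dots,v^k)$. For fixed $X$ and $i$, the average $g_i[T]$ is independent of $g_i(u)$, has mean $\E g_i$, and has variance at most $1/(4k)$. So
\begin{equation}\label{unconditioned}
\E_{T,u}\,s\big(g_i[T],g_i(u)\big)\ge2(\E g_i-\gamma)^2-\frac1{2k}\ge\frac32\delta^2.
\end{equation}
For $0\le j\le L$ let $c_j=(v^1_j+u_j,\dots,v^k_j+u_j)\in\F_2^k$, and let $D$ be the empirical distribution of $c_0,\dots,c_L$. Call $(T,u)$ \emph{balanced} if
\[(1-\eta)2^{-k}\le D(c)\le(1+\eta)2^{-k}\qquad\text{for all }c\in\F_2^k.\]
The vectors $c_1,\dots,c_L$ are independent and uniform. By the law of large numbers we may fix $L=L(\delta)$ so that $(T,u)$ is balanced with probability at least $1-\delta^2/8$.

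From now on we condition $(T,u)$ to be balanced. As $|s|\le2$, this changes the left-hand side of \eqref{unconditioned} by at most $4\cdot\delta^2/8$. Thus (b) holds with $\rho=\delta^2$.

\textbf{Condition (c).} Fix a balanced pair $(T,u)$. Put $x=X_u$ and $z_t=((X_{v^1})_t,\dots,(X_{v^k})_t)$. The pairs $(z_t,x_t)$ are independent, the bit $x_t$ is uniform and independent of $\tau(t)$, and
\[z_t=c_{\tau(t)}+x_t\one,\]
where $\one$ is the all-ones vector. Consequently
\[\big|\E\big((-1)^{x_t}\mid z_t=c\big)\big|=\frac{|D(c)-D(c+\one)|}{D(c)+D(c+\one)}\le\eta,\]
and Lemma \ref{hypercontractive} applies.

The vector of forecasts $A=(g_i[T])_{i\in[N]}$ is a function of $z$ and takes at most $(k+1)^N$ values. For each such value $a$, put $\theta_i=4(a_i-\gamma)$ and
\[G_a(x)=w(x)\exp\Big(\sum_i\theta_i(f_i(x)-\gamma)-\|\theta\|_2^2/8\Big).\]
Using $w^{1+\eta}\le w$ and applying \eqref{subgaussian} to $(1+\eta)\theta$, we get
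\[\E\,G_a^{1+\eta}\le\exp\big(\eta(1+\eta)\|\theta\|_2^2/8\big).\]
Since $\|\theta\|_2^2\le16N$, this gives $\|G_a\|_{1+\eta}\le e^{2\eta N}$. By Lemma \ref{hypercontractive} and then H\"older's inequality,
\[\E_X\,w(X_u)e^Z=\sum_a\E\,\one[A=a]\,G_a(x)\le e^{2\eta N}\sum_a\P(A=a)^{1/(1+\eta)}\le e^{2\eta N}(k+1)^{\eta N}.\]
By the choice of $\eta$, condition (c) holds with $\beta=\delta^2/2$.

Proposition \ref{criterion} now gives the result with $c=\delta^22^{-L-1}$.
\end{proof}

For item 2 we need a counterpart of Theorem \ref{holes} on the Boolean cube. Its input is the following consequence of a theorem of Gowers and Karam, in which $\omega=e^{2\pi i/p}$.

\begin{theorem}[\cite{GK}, Theorem 1.4]\label{GK theorem}
Let $p$ be a prime, let $1\le d<p$, and let $\epsilon>0$. There is an integer $H=H(p,d,\epsilon)$ with the following property. Let $1\le e\le d$, and let $R$ be a polynomial over $\F_p$ of degree at most $e$ such that $|\E_{x\in\{0,1\}^m}\omega^{R(x)}|\ge\epsilon$. Then the restriction of $R$ to $\{0,1\}^m$ is a function of at most $H$ polynomials of degree at most $e-1$ if $e\ge2$, and of at most $H$ coordinates if $e=1$.
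\end{theorem}

The next proof follows Lovett's derivation of gaps from regularity \cite{Lovett}. The regularisation is that of Green and Tao \cite{GT}, in the form used for restricted alphabets by Karam \cite[Section 4]{Karam}, where single coordinates form an extra level below the linear polynomials.

\begin{proposition}\label{Boolean holes}
Let $p$ be a prime, let $1\le d<p$, and let $\gamma\in(0,1)\setminus\Z[1/(2p)]$. There exists $\delta=\delta(p,d,\gamma)>0$ such that every polynomial $P$ over $\F_p$ of degree at most $d$ satisfies
\[|\P_{x\in\{0,1\}^m}(P(x)\ne0)-\gamma|\ge\delta.\]
\end{proposition}

\begin{proof}
For an integer $r\ge0$, let $\kappa(r)$ be the distance from $\gamma$ to $(2p)^{-r}\Z$. This is positive and non-increasing in $r$. Put $\epsilon(r)=\kappa(r)/(2p^r)$.

A \emph{description} of $P$ consists of a set $I\subset[m]$ and polynomials $Q_1,\dots,Q_\ell$ such that, on $\{0,1\}^m$, the value $P(x)$ is a function of $(x_I,Q_1(x),\dots,Q_\ell(x))$. Each $Q_j$ carries a label in $\{1,\dots,d\}$ that bounds its degree. The \emph{size} of the description is $r=|I|+\ell$. We call the description \emph{regular} if $|\E_x\,\omega^{R(x)}|<\epsilon(r)$ for every
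\begin{equation}\label{combination}
R=\sum_{j=1}^\ell a_jQ_j+\sum_{t\in I}b_tx_t\qquad\text{with }a\in\F_p^\ell\setminus\{0\},\ b\in\F_p^I.
\end{equation}

Start with $I=\emptyset$ and the single polynomial $P$, labelled $d$. If the current description is not regular, choose an $R$ as in \eqref{combination} that witnesses this, and among the $Q_j$ with $a_j\ne0$ choose one with the largest label $e$. Then $R$ has degree at most $e$, and Theorem \ref{GK theorem} applies to it. Delete $Q_j$. If $e\ge2$, add the at most $H(p,d,\epsilon(r))$ polynomials supplied by the theorem, with label $e-1$. If $e=1$, add the coordinates supplied by the theorem to $I$. The deleted polynomial is determined by $R$ and the remaining data, so we again have a description of $P$.

Let $n_e$ be the number of polynomials with label $e$. Each step decreases $(n_d,\dots,n_1)$ lexicographically, so there is no infinite sequence of steps. The tuple $(n_d,\dots,n_1,|I|)$ has only finitely many possible successors, in a list that depends only on this tuple and on $p,d,\gamma$. By K\H{o}nig's lemma, we reach a regular description of size $r\le r_0(p,d,\gamma)$.

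For this description, compare the law of $(x_I,Q_1(x),\dots,Q_\ell(x))$ on $\F_p^r$ with the uniform law on $\{0,1\}^I\times\F_p^\ell$. In the notation of \eqref{combination}, their Fourier coefficients agree when $a=0$ and differ by less than $\epsilon(r)$ otherwise. By Fourier inversion, the probabilities they give to any event differ by at most $p^r\epsilon(r)=\kappa(r)/2$. Under the second law every probability is a multiple of $(2p)^{-r}$. Hence
\[|\P(P(x)\ne0)-\gamma|\ge\kappa(r)/2\ge\kappa(r_0)/2.\qedhere\]
\end{proof}

\begin{proof}[Proof of item 2 of Theorem \ref{Boolean}]
Replacing variables by $0$, $1$, $y_j$ or $1-y_j$ does not increase the degree of a polynomial over $\F_p$. So the functions $\one[P\ne0]$ on Boolean cubes, with $\deg P\le d$, form a projection-closed class. Its gap at $\gamma$ is positive by Proposition \ref{Boolean holes}, and item 1 applies.
\end{proof}

\section{Further questions}\label{questions section}

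Our bounds have the best possible dependence on $N$, but we have not determined the constants in the exponents. For affine-closed classes, Theorem \ref{affine} and Example \ref{independent copies} place the constant between $\Omega(\delta^4)$ and $O_\gamma(\delta^2)$. Our proof loses a factor $\delta^2$ through the number of vertices of the cube.

\begin{question}
Does Theorem \ref{affine} hold with the bound $\exp(-\Omega(\delta^2N))$?
\end{question}

A positive answer would show that the depth at which parity decision trees become able to sample $\mu_{1/3}^N$ is $(\frac12+o(1))\log_2N$. At present we know that the overlap tends to $0$ for depth $\frac14\log_2N-\omega(1)$, and that it can tend to $1$ for depth $\frac12\log_2N+\omega(1)$.

For projection-closed classes our constant is much smaller, because the cube must have enough dimensions for $k$ sampled vertices to be balanced.

\begin{question}
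Can $c(\delta)$ in item 1 of Theorem \ref{Boolean} be taken polynomial in $\delta$?
\end{question}

The assumption $d<p$ in item 2 of that theorem is used only through Theorem \ref{GK theorem}. The restriction to an alphabet with two elements enters our own argument, in the verification of condition (a).

\begin{question}
Let $S\subset\F_p$ satisfy $3\le|S|<p$, and let $\gamma\in(0,1)\setminus\Z[1/(p|S|)]$. Do the indicators $\one[P_i\ne0]$ of $N$ polynomials of bounded degree, evaluated at a uniform point of $S^m$, always have overlap $e^{-\Omega(N)}$ with $\mu_\gamma^N$?
\end{question}

\end{document}
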